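\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Single Tradeoff for Two-Dimensional\\ Orthogonal Colored Range Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-dimensional orthogonal colored range counting asks for a data structure on $n$ colored
points that returns how many different colors occur in an axis-parallel query rectangle.
Gao and He (ESA 2021) proved three time-space tradeoffs for this problem, based on three
different structures for stabbing boxes in 3D. We give a short proof of one tradeoff that
implies all three: for every integer $X\in[1,n]$, $O((n/X)^2\lg^4 n+n\lg n)$ words suffice
for $O(\lg^4 n+X\lg^2 n\lg\lg n)$ query time. Particular values of $X$ give:
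\begin{itemize}
\item $O(n\lg^3 n)$ words with queries in $O(\sqrt n\lg^{5/2}n\lg\lg n)$ time;
\item $O(n\lg^2 n)$ words with queries in $O(\sqrt n\lg^{3}n\lg\lg n)$ time;
\item $O(n\lg n)$ words with queries in $O(\sqrt n\lg^{7/2}n\lg\lg n)$ time.
\end{itemize}
The first of these matches their bound, and the other two improve on their bounds for the
same space. The proof uses a sweep, dyadic intervals and a table of inner products. It
quotes only the textbook bounds for predecessor search and range minima.
\end{abstract}

\section{Introduction}\label{sec:intro}

Colored range searching deals with points that carry categories, and with queries about the
categories found in a region. In \emph{2D orthogonal colored range counting}, the input is
a set $P$ of $n$ colored points in the plane. A query gives an axis-parallel rectangle and
asks for the number of different colors among the points inside it. In database terms, it
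counts the distinct values of one attribute under range conditions on two others.

The counts for two parts of a rectangle do not determine the count for the whole, since a
color may occur in both. This obstacle is real: Boolean matrix multiplication reduces to a
batch of such queries~\cite{krsv}. The known solutions with near-linear space all have
polynomial query time, and the fastest are within polylogarithmic factors of $\sqrt n$.

\paragraph{Previous Work.}
Gupta, Janardan and Smid~\cite{gjs} obtained polylogarithmic query time with near-quadratic
space. Kaplan, Rubin, Sharir and Verbin~\cite{krsv} gave a tradeoff between time and space.
Gao and He~\cite{gh} improved it with the word RAM bounds (A), (B) and (C) and the pointer
machine bound (D) of Table~\ref{tab}; see also Gao's thesis~\cite{thesis}.

The proof in~\cite{gh}, the simplest we know of for these bounds, starts from a
decomposition of a union of 3D orthants into disjoint boxes~\cite{krsv}. It then needs a
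different multilevel stabbing structure for each of (A), (B) and (C). These are assembled
from segment trees, interval trees and range trees, with fractional cascading, rank
structures on bit vectors and ball inheritance. The query algorithm also calls on fast
integer sorting and on the 2D emptiness structures of Chan, Larsen and
P\u{a}tra\c{s}cu~\cite{clp}.

\begin{table}[t]
\centering\small
\caption{Tradeoffs for 2D orthogonal colored range counting. Here $X\in[1,n]$ and
$\lambda\in[2,n]$ are integers, $\epsilon>0$ is any constant, and PM is the arithmetic
pointer machine.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{%
\begin{tabular}{l|l|l|l}
\hline
Source & Model & Query time & Words of space\\
\hline
\cite{krsv} & PM & $O(X\lg^7 n)$ & $O((n/X)^2\lg^6 n+n\lg^4 n)$\\
\cite{gh} (A) & RAM & $O(\lg^4 n+X\lg^2 n\lg\lg n)$ & $O((n/X)^2\lg^4 n+n\lg^3 n)$\\
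\cite{gh} (B) & RAM & $O(\lg^6 n+X\lg^{3+\epsilon}n)$ & $O((n/X)^2\lg^4 n+n\lg^2 n)$\\
\cite{gh} (C) & RAM &
 $O(\lambda^2\lg^6 n\log_\lambda^2 n+X\lambda\lg^{3+\epsilon}n\log_\lambda n)$ &
 $O((n/X)^2\lg^2 n\log_\lambda^2 n+n\lg n\log_\lambda n)$\\
\cite{gh} (D) & PM & $O(\lg^5 n+X\lg^3 n)$ & $O((n/X)^2\lg^4 n+n\lg^3 n)$\\
\hline
Theorem~\ref{thm:main} & RAM & $O(\lg^4 n+X\lg^2 n\lg\lg n)$ & $O((n/X)^2\lg^4 n+n\lg n)$\\
Corollary~\ref{cor:pm} & PM & $O(\lg^5 n+X\lg^3 n)$ & $O((n/X)^2\lg^4 n+n\lg n)$\\
\hline
\end{tabular}}
\end{table}

\paragraph{Our Results.}
We describe one data structure with the bounds in the last two rows of Table~\ref{tab}. It
gives (A)--(D) for all values of their parameters, and it uses none of the machinery just
listed. With $O(n\lg n)$ words, it lowers the query time in~\cite{gh} from
$O(n^{1/2+\epsilon})$ to $O(\sqrt n\lg^{7/2}n\lg\lg n)$. Like the theorems of~\cite{gh},
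ours concern space and query time only.

We keep the outer plan of the earlier proofs. Cutting the query into two 3-sided ranges and
tabulating the overlaps of large canonical sets is the approach of Kaplan et
al.~\cite{krsv}. Tabulating every $X$-th prefix of a list, and handling the remainder by
emptiness tests, is due to Gao and He~\cite{gh}. The simplification has two sources.
\begin{itemize}
\item We count the colors that are \emph{absent}, and we use signed vectors in place of
sets. The answer then comes from a single inner product. A sweep that writes three signed
records per point takes the place of the box decomposition.
\item We separate the lists that define the table from the lists that are stored. The
former only have to be few. The latter only have to produce remainders, each within a time
budget of about $X$. Space needs saving only when $X\ge\sqrt n$, and then the budget is so
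large that a constant number of levels of a range tree is enough. This is why one structure
can replace three.
\end{itemize}
The devices used in these two steps are known. Pairs of consecutive points of one color,
maintained under a sweep, go back to Gupta et al.~\cite{gjs}. Cancellation of signed weights
is standard in range counting; see~\cite{akl} for a colored example, and~\cite{dlt} for a
table of weighted set intersections. Keeping few levels of a range tree is the idea of
Bentley and Maurer~\cite{bm}. We prove what we need of each.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We assume $n\ge4$, write $\lg$ for $\log_2$, and work on a word RAM with $\Omega(\lg n)$-bit
words until Corollary~\ref{cor:pm}. Colors are integers in $[1,n]$. We replace both
coordinates by their ranks, breaking ties arbitrarily. After four binary searches, a query
is either known to be empty or has the form $[a,b]\times[c,d]$ with integers
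$1\le a\le b\le n$ and $1\le c\le d\le n$.

A \emph{dyadic interval} is a set of integers $[i2^j,(i+1)2^j)$ with $i,j\ge0$ and
$2^j\le n+2$. An integer belongs to $O(\lg n)$ dyadic intervals. Any interval of integers in
$[0,n+1]$ can be partitioned into $O(\lg n)$ of them in $O(\lg n)$ time.

For the rest of this section, fix a sequence $p_1,\dots,p_m$ of distinct points of $P$ and a
set $K$ of colors that includes theirs. For $1\le a\le b\le n$ and $0\le s\le m$, define the
\emph{absence vector} $A(a,b,s)\in\{0,1\}^K$ by
\[
 A(a,b,s)_k=1\iff
 \text{none of $p_1,\dots,p_s$ has color $k$ and $x$-coordinate in $[a,b]$.}
\]

\paragraph{Testing a Single Color.}
We quote two classical results. A set of $m$ integers bounded by $n^{O(1)}$ can be stored in
$O(m)$ words so that predecessors and successors are found in $O(\lg\lg n)$ worst-case
time~\cite{willard}. An array of $m$ numbers can be stored in $O(m)$ words so that the
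minimum of any subarray is found in $O(1)$ time~\cite{bfc}.

\begin{lemma}\label{lem:entry}
With $O(m)$ words, any entry $A(a,b,s)_k$ can be computed in $O(\lg\lg n)$ time.
\end{lemma}

\begin{proof}
Give a point of color $k$ and $x$-coordinate $x$ the key $kn+x$, and store the indices $i$
of the points $p_i$ in an array in key order. The points of color $k$ with $x\in[a,b]$ form
a subarray, located by one successor search and one predecessor search. The entry is $1$
exactly when this subarray is empty or its minimum exceeds $s$.
\end{proof}

\paragraph{Reducing Absence to a Signed Sum.}
A \emph{gap of color $k$ at time $s$} is a pair $\ell<r$ of consecutive elements in the set
formed by $0$, $n+1$ and the $x$-coordinates of the points of color $k$ among
$p_1,\dots,p_s$. We write down the history of the gaps as a sequence of \emph{records}
$(\ell,r,k,\pm1)$, called the \emph{log}. It begins with $(0,n+1,k,+1)$ for each $k\in K$.
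Then, for $i=1,\dots,m$, if $p_i$ has color $k$ and its coordinate $x$ splits the gap
$(\ell,r)$ of that color, we append
\[
 (\ell,r,k,-1),\qquad(\ell,x,k,+1),\qquad(x,r,k,+1).
\]
The log has $N=|K|+3m$ records. The \emph{vector} of a record $(\ell,r,k,\sigma)$ is the
element of $\mathbb Z^K$ with $\sigma$ in position $k$ and zeros elsewhere.

\begin{lemma}\label{lem:log}
$A(a,b,s)$ is the sum of the vectors of those records among the first $|K|+3s$ that satisfy
$\ell<a$ and $r>b$.
\end{lemma}

\begin{proof}
Among these first $|K|+3s$ records, each negative one cancels the positive record of the gap
being split. What remains is one positive record for each gap at time $s$. So entry $k$ of
the sum counts the gaps of color $k$ at time $s$ with $\ell<a\le b<r$. There is one such gap
if $A(a,b,s)_k=1$, and none otherwise.
\end{proof}

\section{One Data Structure for All Tradeoffs}\label{sec:structure}

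Fix an integer $X\in[1,n]$. Section~\ref{sec:overview} turns a query into the inner product
of two absence vectors. Section~\ref{sec:decompose} writes each of them as a short sum of
fixed vectors plus a sparse remainder, and Section~\ref{sec:product} evaluates the product.

\subsection{Overview of the Data Structure}\label{sec:overview}

Build a balanced binary tree whose leaves are the points of $P$ in $y$-order. Let $P(v)$ be
the set of points below an internal node $v$, and let $K(v)$ be the set of their colors.
Suppose that the children of $v$ are separated between $y=h$ and $y=h+1$. We order the points
of the lower child by decreasing $y$ and those of the upper child by increasing $y$. With
$K=K(v)$, these two sequences define absence vectors $A^-_v$ and $A^+_v$ and two logs, each
of length at most $4|P(v)|$.

Consider a query $[a,b]\times[c,d]$. If $c=d$, we inspect the one point with that
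$y$-coordinate. Otherwise we descend in $O(\lg n)$ time to the lowest common ancestor $v$ of
leaves $c$ and $d$, so that $c\le h<d$. Put
\[
 f=A^-_v(a,b,h-c+1),\qquad g=A^+_v(a,b,d-h).
\]
All points in the rectangle belong to $P(v)$. A color $k\in K(v)$ is missing from the
rectangle exactly when $f_k=g_k=1$. Therefore the answer is
\begin{equation}\label{eq:answer}
 |K(v)|-\ip fg .
\end{equation}

\subsection{Decomposing an Absence Vector}\label{sec:decompose}

Consider one log, of length $N$. For dyadic intervals $I$ and $J$, let $L(I,J)$ be the
subsequence of records with $\ell\in I$ and $r\in J$. A \emph{checkpoint} is a prefix of
some $L(I,J)$ whose length is a positive multiple of $X$. Its vector is the sum of the
vectors of its records. Each record occurs in $O(\lg^2 n)$ subsequences, so there are
$O(N\lg^2 n/X)$ checkpoints. Their vectors will not be stored.

\begin{lemma}\label{lem:decompose}
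There is a data structure that, given $(a,b,s)$, finds $O(\lg^2 n)$ checkpoints and
$O(X\lg^2 n)$ records whose vectors together sum to $A(a,b,s)$. It takes
$O(\lg^3 n+X\lg^2 n)$ time. It occupies $O(N\lg^2 n)$ words if $X<\sqrt n$, and $O(N)$ words
otherwise.
\end{lemma}

\begin{proof}
Let $\mu=2$ if $X<\sqrt n$, and $\mu=2^{\lceil(\lg n)/8\rceil}$ otherwise. Call a dyadic
interval \emph{kept} if its length is one of $1,\mu,\mu^2,\dots$. Every dyadic interval
splits into fewer than $\mu$ kept intervals of equal length. Besides the log, we store two
lexicographically sorted lists of triples.
\begin{enumerate}
\item The first has a triple $(I,J,i)$ for every checkpoint, where $L(I,J)$ is its
subsequence and $i$ is the log position of its last record. A checkpoint is identified by
its rank in this list.
\item The second has a triple $(I,J,i)$ for all \emph{kept} $I,J$ and every log position $i$
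of a record in $L(I,J)$.
\end{enumerate}
Both lists have size $O(N\lg^2 n)$. If $X\ge\sqrt n$, both have size $O(N)$: there are then
$O(N)$ checkpoints, and only $O(1)$ different lengths are kept.

Given $(a,b,s)$, put $t=|K|+3s$, and partition $[0,a-1]$ and $[b+1,n+1]$ into dyadic
intervals. This gives $O(\lg^2 n)$ pairs $(I,J)$. By Lemma~\ref{lem:log}, $A(a,b,s)$ is the
sum, over these pairs, of the vectors of the records of $L(I,J)$ at log positions at most
$t$.

For each pair, a binary search in the first list finds the last checkpoint of $L(I,J)$ that
ends at a position $t'\le t$, and we output it. If there is none, we set $t'=0$. Fewer than
$X$ records of $L(I,J)$ have positions in $(t',t]$, and it remains to output these. Split
$I\times J$ into fewer than $\mu^2$ products of kept intervals. For each product, the wanted
records are consecutive in the second list, so one binary search and a scan find them.

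A pair thus costs $O(\mu^2\lg n+X)$ time. This is $O(\lg n+X)$, because either $\mu=2$ or
$\mu^2\lg n=O(n^{1/4}\lg n)=O(X)$.
\end{proof}

\subsection{Computing the Inner Product}\label{sec:product}

At every internal node $v$ we store $|K(v)|$ and the structures of Lemmas~\ref{lem:entry}
and~\ref{lem:decompose} for both of its sequences. We also store a table $M(v)$ with a row
for each checkpoint of the lower log and a column for each checkpoint of the upper log. An
entry is the inner product of the two checkpoint vectors. Its absolute value is at most
$(4n)^2$, so it fits in $O(1)$ words. Finally, we keep one pair of scratch counters for each
color, shared by all nodes and equal to zero between queries.

\begin{theorem}\label{thm:main}
For any $n$ colored points in the plane and any integer $X\in[1,n]$, orthogonal colored
range counting queries can be answered in $O(\lg^4 n+X\lg^2 n\lg\lg n)$ time using
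$O((n/X)^2\lg^4 n+n\lg n)$ words.
\end{theorem}

\begin{proof}
By~\eqref{eq:answer}, we need only compute $\ip fg$. Lemma~\ref{lem:decompose} gives
$f=F+e$ and $g=G+e'$. Here $F$ and $G$ are sums of $O(\lg^2 n)$ checkpoint vectors, while $e$
and $e'$ are sums of the vectors of $O(X\lg^2 n)$ listed records. Let $D$ be the set of
colors of the records listed on either side. Outside $D$, $f$ agrees with $F$ and $g$ agrees
with $G$. Hence
\begin{equation}\label{eq:product}
 \ip fg=\ip FG+\sum_{k\in D}\bigl(f_kg_k-(f_k-e_k)(g_k-e'_k)\bigr).
\end{equation}
By bilinearity, $\ip FG$ is a sum of $O(\lg^4 n)$ entries of $M(v)$. One pass over the listed
records accumulates $e_k$ and $e'_k$ in the counters of each color $k\in D$. In a second
pass, we take the color $k$ of each record, obtain $f_k$ and $g_k$ from
Lemma~\ref{lem:entry}, add the term for $k$, and clear its counters. A color that is met
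again then contributes zero. Each record costs $O(\lg\lg n)$ time, which gives the stated
query time.

The nodes at depth $i$ hold disjoint sets of at most $\lceil n/2^i\rceil$ points. Thus
$\sum_v|P(v)|=O(n\lg n)$ and $\sum_v|P(v)|^2=O(n^2)$. The tables therefore occupy
\[
 \sum_v O\bigl((|P(v)|\lg^2 n/X)^2\bigr)=O\bigl((n/X)^2\lg^4 n\bigr)
\]
words. Everything else takes $O(n\lg n)$ words if $X\ge\sqrt n$. If $X<\sqrt n$, it takes
$O(n\lg^3 n)$ words, which the bound for the tables absorbs because $(n/X)^2>n$.
\end{proof}

The construction carries over to the pointer machine. Store each sorted list, and each table
keyed by row and column, in a balanced search tree with linked leaves. Let each entry of a
first list hold its rank, each entry of a second list point to its record, and each record
point to the counters of its color. Lemma~\ref{lem:decompose} then keeps its bounds, and a
table lookup costs $O(\lg n)$. In Lemma~\ref{lem:entry}, use a balanced search tree on the
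keys in which each node stores the least index in its subtree. A test then costs $O(\lg n)$.
The space changes only by a constant factor, and we obtain:

\begin{corollary}\label{cor:pm}
On the arithmetic pointer machine, for any integer $X\in[1,n]$, the same queries can be
answered in $O(\lg^5 n+X\lg^3 n)$ time using $O((n/X)^2\lg^4 n+n\lg n)$ words.
\end{corollary}

\section{Recovering the Earlier Tradeoffs}\label{sec:recover}

\begin{corollary}
The bounds \textup{(A)--(D)} of Table~\ref{tab} hold for all integers $X\in[1,n]$ and
$\lambda\in[2,n]$ and every constant $\epsilon>0$.
\end{corollary}

\begin{proof}
With the same $X$, Theorem~\ref{thm:main} gives (A) and (B), and Corollary~\ref{cor:pm}
gives (D). For (C), apply Theorem~\ref{thm:main} with the parameter
$Y=\min\{n,X\lceil\lg\lambda\rceil\}$. If $Y=n$, the space is $O(n\lg n)$. Otherwise
\[
 (n/Y)^2\lg^4 n\le(n/X)^2\lg^2 n\,\log_\lambda^2 n .
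\]
As $Y\le X\lambda$, the query time is $O(\lg^4 n+X\lambda\lg^2 n\lg\lg n)$. Since
$\log_\lambda n\ge1$, both the space and the time are within (C).
\end{proof}

The three bounds listed in the abstract follow from Theorem~\ref{thm:main} with
$X=\min\{n,\lceil\sqrt n\lg^\alpha n\rceil\}$ for $\alpha=\frac12$, $1$ and $\frac32$. The
first is the first specific bound of Gao and He. The last uses no more space and less time
than each of their other three, whose (space, time) pairs are
\[
 \bigl(O(n\lg^2 n),\,O(\sqrt n\lg^{4+\epsilon}n)\bigr),\quad
 \bigl(O(n\tfrac{\lg^2 n}{\lg\lg n}),\,O(\sqrt n\lg^{5+\epsilon}n)\bigr),\quad
 \bigl(O(n\lg n),\,O(n^{1/2+\epsilon})\bigr).
\]

The two results quoted in Section~\ref{sec:prelim} are needed for (A), but not for (B), (C)
or (D). If Lemma~\ref{lem:entry} is replaced by its search tree version, the query time on
the RAM becomes $O(\lg^4 n+X\lg^3 n)$, and the proof above still gives (B) and (C).

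\begin{thebibliography}{10}

\bibitem{akl}
P.~Afshani, R.~Killmann, and K.~G. Larsen.
Hierarchical categories in colored searching.
arXiv:2210.05403, 2022.

\bibitem{bfc}
M.~A. Bender and M.~Farach-Colton.
The LCA problem revisited.
In \emph{LATIN 2000}, pages 88--94, 2000.

\bibitem{bm}
J.~L. Bentley and H.~A. Maurer.
Efficient worst-case data structures for range searching.
\emph{Acta Informatica}, 13:155--168, 1980.

\bibitem{clp}
T.~M. Chan, K.~G. Larsen, and M.~P\u{a}tra\c{s}cu.
Orthogonal range searching on the RAM, revisited.
In \emph{SoCG 2011}, pages 1--10, 2011.

\bibitem{dlt}
S.~Deng, S.~Lu, and Y.~Tao.
Space-query tradeoffs in range subgraph counting and listing.
arXiv:2301.03390, 2023.

\bibitem{thesis}
Y.~Gao.
\emph{Data Structures for Colored Counting in Grids and Trees}.
PhD thesis, Dalhousie University, 2023.

\bibitem{gh}
Y.~Gao and M.~He.
Space efficient two-dimensional orthogonal colored range counting.
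In \emph{ESA 2021}, volume 204 of \emph{LIPIcs}, pages 46:1--46:17, 2021.
arXiv:2107.02787.

\bibitem{gjs}
P.~Gupta, R.~Janardan, and M.~Smid.
Further results on generalized intersection searching problems: counting, reporting, and
dynamization.
\emph{Journal of Algorithms}, 19(2):282--317, 1995.

\bibitem{krsv}
H.~Kaplan, N.~Rubin, M.~Sharir, and E.~Verbin.
Efficient colored orthogonal range counting.
\emph{SIAM Journal on Computing}, 38(3):982--1011, 2008.

\bibitem{willard}
D.~E. Willard.
Log-logarithmic worst-case range queries are possible in space $\Theta(N)$.
\emph{Information Processing Letters}, 17(2):81--84, 1983.

\end{thebibliography}

\end{document}
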